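\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Zed}{{\mathbb Z}}
\newcommand{\Rat}{{\mathbb Q}}
\newcommand{\lar}{\Lambda}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Deform-spun knots in high dimensions]{Characterizing high-dimensional deform-spun knots via concordance and Alexander polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 6$. We show that an $n$-knot with infinite cyclic group becomes deform-spun after connect sum with an Artin-spun knot if and only if it is slice and the alternating product of its Alexander polynomials is trivial. For simple knots no summand is needed. For these classes of knots this answers a question of Budney and Mozgova.
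\end{abstract}

\maketitle

An $n$-knot is an oriented smooth submanifold $K\subset S^{n+2}$ diffeomorphic to $S^n$. Let $(D^{n+1},J)$ be a co-dimension two ball pair with standard boundary. Let $g$ be a diffeomorphism of the pair which fixes $\partial D^{n+1}$ and which, forgetting $J$, is isotopic to the identity rel boundary. Then
$$\big((D^{n+1},J)\times_g S^1\big)\cup_\partial\big((S^n,S^{n-2})\times D^2\big)$$
is an $n$-knot, where $\times_g$ denotes the mapping torus. Such knots are called \emph{deform-spun}, and \emph{Artin-spun} when $g$ is the identity. Both classes are closed under connect sum.

Write $C_K$ for the exterior of $K$ and $\tilde C_K$ for its infinite cyclic cover. Throughout, $m=\lceil n/2\rceil$. We call $K$ a \emph{$\Zed$-knot} if $\pi_1C_K\simeq\Zed$, and \emph{simple} if $\tilde C_K$ is $(m-1)$-connected. The Alexander polynomial $\Delta_i$ is the order of the $\Rat[t^{\pm1}]$-module $H_i(\tilde C_K;\Rat)$. The Reidemeister--Milnor torsion is
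$$\tau(K)=\prod_{i=1}^n\Delta_i^{(-1)^i}.$$
Equality up to units is written $\doteq$, and $\bar p(t)=p(t^{-1})$.

Budney and Mozgova \cite{BM} proved that if $K$ is deform-spun then
\begin{equation}\label{bm}
\Delta_i\doteq q_iq_{i-1},\qquad \bar q_i\doteq q_{n-i},\qquad q_0=q_n=1 .
\end{equation}
Here, for $i>0$, $q_i$ is the order of the submodule of $H_i(\tilde C_K;\Rat)$ carried by a \emph{page}, meaning a copy of the exterior of $J$. In particular $\tau(K)\doteq1$. They asked whether deform-spun knots have a simple characterization when $n$ is large \cite[Question 2.1]{BM}. Our main result gives one for $\Zed$-knots, up to Artin-spun summands.

\begin{thm}\label{stable}
Let $K$ be a $\Zed$-knot of dimension $n\geq6$. The following are equivalent.
\begin{enumerate}
\item $K\#L$ is deform-spun for some Artin-spun $\Zed$-knot $L$.
\item $K\#L$ is deform-spun for some deform-spun knot $L$.
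\item $K$ is slice and $\tau(K)\doteq1$.
\end{enumerate}
\end{thm}

Even-dimensional knots are slice \cite{Ker}, so for $n$ even the torsion is the only obstruction. The summand $L$ cannot be dropped. Indeed, for $n\geq14$ the Alexander modules of a $\Zed$-knot do not determine whether it is deform-spun (Proposition \ref{example}). For simple knots, however, there is an exact answer.

\begin{thm}\label{simple}
A simple knot $K$ of dimension $n\geq6$ is deform-spun if and only if $\tau(K)\doteq1$. For $n=2m$ this means $\bar\Delta_m\doteq\Delta_m$, and for $n$ odd it means that $K$ is trivial.
\end{thm}

So the conditions (\ref{bm}) are complete for these knots. It was asked in \cite{BM} whether the $\Zed$-torsion of the Alexander modules gives further obstructions, and here it does not. Theorem \ref{stable} also computes the cokernel of deform-spinning. Let $\mathcal G_n$ be the monoid of $n$-dimensional $\Zed$-knots modulo the relation $K\sim K'$ if $K\#L=K'\#L'$ for deform-spun $\Zed$-knots $L,L'$. Let $\mathcal C_n$ be the knot concordance group.

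\begin{cor}\label{group}
For $n\geq6$ the monoid $\mathcal G_n$ is a group, so every $\Zed$-knot is a connect summand of a deform-spun knot. Two $\Zed$-knots are equal in $\mathcal G_n$ if and only if they are concordant and have the same torsion. There is an exact sequence
$$0\to\big\{f\bar f^{\,(-1)^{n+1}}\big\}\to\mathcal G_n\to\mathcal C_n\to0,$$
where $f$ runs over quotients of integral polynomials with value $\pm1$ at $t=1$, taken up to units.
\end{cor}

Deform-spinning is due to Litherland \cite{Lith}, and extends Zeeman's twist-spinning \cite{Zee}. Artin spins and twist spins of simple knots were studied by Kearton \cite{KeSpun} and Strickland \cite{Str}. In co-dimension at least three every knot is deform-spun \cite{Bud}. In co-dimension two we know of no earlier converse to (\ref{bm}).

A deform-spun knot is an open book with a prescribed binding, and our model is the open book theorem of Winkelnkemper \cite{Win} and Quinn \cite{Qu}. As in Ranicki's treatment of that theorem \cite{Ran}, we make the complement of the binding acyclic over a localized Laurent polynomial ring and then apply Farrell's fibring theorem. The open book theorem gives no control of the binding. Here the binding has to stay standard, the page has to be a homology circle, and each surgery may change the knot only by a known connect summand.

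\section{Fibring criterion}

From now on $n\geq6$. Put $\lar=\Zed[t^{\pm1}]$, $R=\lar[s^{\pm1}]$ and $u=s-1$. The involution inverts $t$ and $s$. The rings $\lar$ and $R$ are Noetherian, of global dimensions $2$ and $3$, and their finitely generated projective modules are free \cite{Swan}. Let $\cS\subset R$ be the set of polynomials whose highest and lowest coefficients in $s$ are units of $\lar$. Note that $u\in\cS$.

Our spaces have fundamental group $\langle t\rangle$ or $\langle t,s\rangle=\Zed^2$. Unless coefficients are shown, $H_*$ denotes the homology of the universal cover, as a module over $\lar$ or $R$. Cobordisms are oriented, are products over the boundary, and have the same fundamental group as both their ends. The Whitehead groups vanish, so $h$-cobordisms are products.

Let $T^2=S^1\times S^1$, with factors representing $t$ and $s$. An \emph{axial exterior} is a compact oriented $(n+2)$-manifold $W$ with $\partial W=T^2\times S^{n-1}$, such that $T^2\to W$ is an isomorphism on $\pi_1$ and on homology with coefficients in $R/(t-1)$. Write $S^{n-1}=D_+\cup D_-$. The \emph{filling} of $W$ is
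$$\hat W=W\cup_{T^2\times D_+}(S^1\times D^2\times D_+).$$
This is a homology circle with group $\Zed$ and boundary $S^1\times S^n$. Gluing in $D^2\times S^n$ gives a knot in a homotopy sphere. Connect sum with the inverse homotopy sphere, away from the knot, then gives a $\Zed$-knot $K(W)$ in $S^{n+2}$. Cobordisms are filled in the same way.

\begin{lem}\label{fibre}
If $W$ is an axial exterior with $\cS^{-1}H_*(W)=0$, then $K(W)$ is deform-spun.
\end{lem}

\begin{proof}
The finitely generated $R$-module $H_*(W)$ is killed by an element of $\cS$, so it is finitely generated over $\lar$. Hence the cover of $W$ with fundamental group $\langle t\rangle$ is finitely dominated \cite{WaFin}. Since $Wh(\Zed^2)=0$ and $\dim W\geq6$, the fibring theorem \cite{Far,Sie} extends the projection of $\partial W$ onto the $s$-circle to a fibration of $W$. The fibre $F$ is a homology circle with group $\Zed$ and boundary $S^1\times S^{n-1}$, and the monodromy $g$ fixes $\partial F$.

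The manifold $F\cup(D^2\times D_-)$ is contractible with boundary $S^n$, so it is a disc. It contains $J=0\times D_-$, and $g$ extends over it by the identity. After composing $g$ with a diffeomorphism supported in a small ball away from $J$, it is isotopic to the identity of the disc rel boundary. This changes the mapping torus only by connect sum with a homotopy sphere. The resulting deform-spun knot is therefore $K(W)$.
\end{proof}

Given a $\Zed$-knot $K$, replace a tubular neighbourhood $S^1\times D^{n+1}$ of a $t$-circle in the interior of $T^2\times D^n$ by $C_K$. The result is an axial exterior $C_K[s]$ with $K(C_K[s])=K$.

A \emph{null-concordance} of $K$ is a cobordism $V$ from $C_K$ to $S^1\times D^{n+1}$ which is a homology circle. The same replacement gives a cobordism $V[s]$ from $C_K[s]$ to $T^2\times D^n$, with
$$C_*(V[s],C_K[s])\simeq C_*(V,C_K)\otimes_\lar R .$$
Both $V$ and $V[s]$ are stably parallelizable, since their integral homology is carried by $S^1$ and $T^2$ respectively.

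\begin{lem}\label{null}
A slice $\Zed$-knot has a null-concordance whose universal cover is $(n-m)$-connected.
\end{lem}

\begin{proof}
This is the surgery argument of \cite{Ker,LevC}. Start with the exterior $V$ of a slice disc, and let $j=1,\dots,n-m$ in turn. Finitely many framed surgeries on interior $j$-spheres kill $\pi_j$ of the infinite cyclic cover. They create free integral homology in the dual degrees $j+1$ and $n+2-j$. By the Wang sequence and the Hurewicz theorem, a basis of $H_{j+1}(V;\Zed)$ is spherical. Since $2(j+1)<n+3$ we can do framed surgery on this basis. This makes $V$ a homology circle again and keeps the connectivity.
\end{proof}

\section{Simple knots}

Let $n=2m$ and $\epsilon=(-1)^{m+1}$, and write $*$ for conjugate transpose. A \emph{frame} over $\lar$ or $R$ is a $2r\times r$ matrix $v=\binom ab$ such that
\begin{itemize}
\item $a$ is invertible at $t=1$;
\item $v^*\Omega v=a^*b+\epsilon b^*a=0$, where $\Omega=\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$;
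\item the diagonal entries of $a^*b$ are even at $t=s=1$.
\end{itemize}
The last two conditions say that the hyperbolic $\epsilon$-quadratic form vanishes on the span of the columns. Let $\delta(v)$ be the greatest common divisor of the $r\times r$ minors of $v$. To \emph{stabilize} $v$ is to take its block sum with copies of $\binom10$. A frame $v$ over $\lar$ \emph{lifts} if, after stabilization, it is the value at $s=1$ of a frame $\tilde v$ over $R$ which has a left inverse over $\cS^{-1}R$.

\begin{lem}\label{lift}
If $v$ is a frame over $\lar$ and $\overline{\delta(v)}\doteq\delta(v)$, then $v$ lifts.
\end{lem}

\begin{proof}
The module $B=\coker a$ has no $\Zed$-torsion. The matrix $ba^{-1}$ defines a $(-\epsilon)$-hermitian form $\ell:B\times B\to\Rat(t)/\lar$. Its radical is isomorphic to $\ker(v^*\Omega)/\mathrm{im}(v)$, which has order $\delta(v)$. We identify sesquilinear forms on $B$ with $\Hom(B,B^*)$, where $B^*=\coker a^*$.

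Whether $v$ lifts depends only on $(B,\ell)$. Indeed, by Fitting's lemma, two frames with isometric forms have the same top block and the same form after stabilization and a change $(a,b)\mapsto(gah,(g^*)^{-1}bh)$ with $g,h\in GL_r(\lar)$. They then differ by $b\mapsto b+ka$, where $k=-\epsilon k^*$ is a matrix over $\lar$. The same changes can be applied to a lift.

\smallskip
\emph{Step 1: a linear model when $\delta(v)\doteq1$.} Following Trotter \cite{Tro}, let $\zeta=(1-t)^{-1}$, so that $\zeta+\bar\zeta=1$. Since $\det a(1)=\pm1$, $\zeta$ acts on $B$ and satisfies a monic integral polynomial. Thus the generators of $B$ lie in a $\zeta$-invariant lattice, on which $\zeta$ acts by an integer matrix $z$. One recovers $B$ from this lattice by inverting $\zeta\bar\zeta$. So we may present $B$ by $a=1-z+tz$. Likewise $B^*$ is obtained from the dual lattice, with $\zeta$ acting by $1-z^*$.

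Hence any sesquilinear form on $B$, multiplied by $(\zeta\bar\zeta)^{2N}$ for large $N$, has matrix $(t-1)d_0a^{-1}$ for an integer matrix $d_0$ with $d_0z+z^*d_0=d_0$. This equation gives $a^*d_0=t^{-1}d_0a$, so the adjoint form corresponds to $-d_0^*$. Apply this to $\zeta\ell$. We have $\ell=\zeta\ell-\epsilon(\zeta\ell)^*$, and $(\zeta\bar\zeta)^{2N}\ell$ is isometric to $\ell$. With $d=d_0+\epsilon d_0^*$ we may therefore assume
\begin{equation}\label{linear}
v=\binom{1-z+tz}{(t-1)d},\qquad d^*=\epsilon d,\qquad dz+z^*d=d .
\end{equation}
Since $\ell$ has no radical, $\det d\neq0$. Conversely, any matrices $z,d$ over $\Zed[s^{\pm1}]$ satisfying (\ref{linear}) define a frame over $R$.

\smallskip
\emph{Step 2: lifting the linear model.} By the Smith normal form we can choose the basis so that $d=Dh$, where $h$ is unimodular and $D$ is diagonal with entries $N_1|N_2|\cdots|N_r$. Let $\psi=dz$, so $d=\psi+\epsilon\psi^*$. Row $i$ of $d$ and row $i$ of $\psi$ are divisible by $N_i$. The relations $d=\epsilon d^*$ and $\psi=d-\epsilon\psi^*$ give the same for columns. So $\psi_{ij}=N_{\max(i,j)}p_{ij}$ with $p_{ij}\in\Zed$. With $N_0=1$, define
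$$F_i=\prod_{l\leq i}\Big(\frac{N_l}{N_{l-1}}+s-2+s^{-1}\Big),\qquad
\tilde\psi_{ij}=F_{\max(i,j)}\big(p_{ij}+(s^k-1)\delta_{ij}\big),$$
where $\delta_{ij}$ is the Kronecker symbol. Then $\tilde d=\tilde\psi+\epsilon\tilde\psi^*$ factors as $\mathrm{diag}(F_i)\,\tilde h$, and $\tilde h-(s^k+\epsilon s^{-k})I$ does not depend on $k$. For $k$ large it follows that $\det\tilde d\in\cS$.

The polynomial $\nu=\det\tilde h\cdot\overline{\det\tilde h}$ is symmetric with $\nu(1)=1$, so $(1-s)^2$ divides $1-\nu$. Therefore
$$\tilde z=\nu\,\tilde d^{-1}\tilde\psi+\frac{1-\nu}{1-s}\,I$$
has entries in $\Zed[s^{\pm1}]$ and equals $z$ at $s=1$. Since $(1-s)^{-1}+(1-s^{-1})^{-1}=1$,
$$\tilde d\tilde z+\tilde z^*\tilde d=\nu(\tilde\psi+\epsilon\tilde\psi^*)+(1-\nu)\tilde d=\tilde d .$$
So $(\tilde z,\tilde d)$ defines a frame. It has a left inverse over $\cS^{-1}R$, because $\tilde d$ is invertible there and the top block is $1$ modulo $t-1$.

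\smallskip
\emph{Step 3: induction on the degree of $\delta(v)$.} The module $\ker(v^*\Omega)$ is projective of rank $r$, hence free. Choosing a basis gives $v=v_0c$, where $v_0$ is a frame with $\delta(v_0)\doteq1$, and $\det c\doteq\delta(v)$. Suppose $\det c$ is not a unit.

Since $\det c$ is symmetric, $\Hom(\coker c,\coker c^*)\neq0$. So $\coker c$ has a non-zero sesquilinear form, with matrix $\kappa$ say. As $\det c$ does not vanish at $\pm1$, the form $(t-t^{-1})\kappa$ is non-zero too. Replacing $\kappa$ by $t\kappa$ if necessary, the form $\kappa-\epsilon\kappa^*$ is non-zero. It is the form of the frame $v_1=\binom c{c'}$, where $c'=(\kappa-\epsilon\kappa^*)c$. The quotient of $\coker c$ by its radical has symmetric order of positive degree. Thus $\delta(v_1)$ is symmetric and has smaller degree than $\delta(v)$.

After a common stabilization, $v_1$ has a lift $\binom{\tilde c}{\tilde c'}$ by induction, and $v_0$ has a lift $\tilde v_0$ by Step 2. Over $\cS^{-1}R$ the columns of $\tilde v_0$ are a basis of a Lagrangian. So there is a matrix $w$ with $\tilde v_0^*\Omega w=1$ and $w^*\Omega w=0$. Choose $\sigma=\bar\sigma\in\cS$ such that $\sigma w$ has entries in $R$, and put
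$$\rho=\sigma u\bar u(t-1)(t^{-1}-1),\qquad \tilde v=\tilde v_0\tilde c+\rho\,w\tilde c' .$$
Then $\tilde v^*\Omega\tilde v=\rho(\tilde c^*\tilde c'+\epsilon\tilde c'^*\tilde c)=0$. Also $\tilde v=\tilde v_0\tilde c$ at $t=1$, and $\tilde v=v$ at $s=1$. So $\tilde v$ is a frame. At each maximal ideal of $\cS^{-1}R$, either $\rho$ or $\tilde c$ is invertible. Hence $\binom{\tilde c}{\rho\tilde c'}$ has a left inverse. Since $(\tilde v_0\ \,w)$ is invertible, $\tilde v$ has one too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Necessity follows from (\ref{bm}). If $n$ is odd and $\tau(K)\doteq1$, then $\Delta_m\doteq1$ and $K$ is trivial \cite{LevS}. Let $n=2m$ and $\bar\Delta_m\doteq\Delta_m$.

Take $V$ as in Lemma \ref{null}. Both ends of $V$ include by $m$-connected maps. So $V$ is built on $S^1\times D^{n+1}$ from $r$ handles of index $m+1$ and $r$ handles of index $m+2$. Since $V$ is parallelizable, the middle level is
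$$X=(S^1\times D^{n+1})\,\#\,r(S^{m+1}\times S^{m+1}).$$
With the stable framing from $V$, its quadratic intersection form is hyperbolic. The attaching spheres $e=\sqcup e_j$ of the $(m+2)$-handles represent the columns of a frame $v$. Surgery on $e$ gives $C_K$, and $H_m(C_K)=\coker(v^*\Omega)$. Thus $\overline{\delta(v)}\doteq\Delta_m$. After adding cancelling pairs of handles, Lemma \ref{lift} gives a lift $\tilde v$.

Now $X$ is the filling of $X_0=(T^2\times D^n)\,\#\,r(S^{m+1}\times S^{m+1})$. By the Whitney trick \cite[\S5]{WaBook}, the columns of $\tilde v$ are represented by disjoint embedded spheres $e'$ in $X_0\subset X$. In $X$ the embeddings $e'$ and $e$ are homotopic and have the same self-intersection numbers, so they are regularly homotopic. They are therefore related by isotopies, finger moves and Whitney moves.

We claim that each generic immersion $f$ in this sequence can be moved by an ambient isotopy of $X$ into $X_0$, so that it represents $\tilde v$ and the group element of every double point lies in $\langle t\rangle\subset\pi_1X_0$. This holds for $e'$. Suppose $f$ is in such a position. The complement of $f$ in $X$ has $\pi_1=\Zed$ and $\pi_2=0$, since $f$ has co-dimension at least $4$.

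The arc guiding a finger move is thus isotopic in the complement, rel ends, to an arc in $X_0$ with group element in $\langle t\rangle$. For a Whitney move, the class of the Whitney circle in $\pi_1X_0$ lies in $\langle t\rangle$ and dies in $\pi_1X$, so it is trivial. Hence the circle bounds a disc in $X_0$ which agrees with the Whitney disc near its boundary and has interior disjoint from $f$. The two discs are homotopic rel a collar in the complement of $f$, so they are isotopic by general position. In both cases the move can be made inside $X_0$, which proves the claim.

We may therefore assume that $e$ lies in $X_0$ and represents $\tilde v$. Surgery on $X_0$ along $e$ gives a manifold $W$ with $\hat W=C_K$. The columns of $\tilde v$ are a basis of a Lagrangian over $R/(t-1)$ and over $\cS^{-1}R$. So $H_*(W,T^2)$ vanishes with coefficients in either ring. Thus $W$ is an axial exterior and Lemma \ref{fibre} applies.
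\end{proof}

\section{Stable deform-spinning}

A subscript $u$ denotes the localization inverting $u$. A space $Y$ is \emph{$u$-acyclic} if $H_*(Y)_u=0$; for example $T^2$ is. We will make $C_K[s]$ $u$-acyclic by surgeries on classes divisible by $u$. Such classes die in the filling, and this is why the knot changes only by connect summands.

A \emph{thickening} of a map $Y\to V$, from a finite complex to a manifold, is a compact co-dimension zero submanifold $Z\subset\mathrm{int}\,V$ with $\pi_1\partial Z\simeq\pi_1Z$, such that the map is homotopic to a homotopy equivalence $Y\to Z$. For a $\Zed$-knot $L$, let $S_L=C_L\cup(S^1\times D^{n+1})$ be the result of surgery on $L$. Conversely, suppose a thickening $Z^{n+3}$ is an oriented homology circle with group $\Zed$. Then any framed circle generating $\pi_1\partial Z$ determines a $\Zed$-knot $L$ with $S_L=\partial Z$.

\begin{lem}\label{tools}
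\begin{itemize}
\item[(a)] (see \cite{WaThick}) A $(2l-d+1)$-connected map from a finite $l$-complex to a $d$-manifold has a thickening, provided $l\leq d-3$ and $d\geq6$.
\item[(b)] (see \cite[Chapter VIII]{Hud}) Let $V^d$ be a cobordism on $W$ with $(V,W)$ $c$-connected, where $2\leq c<l\leq d-3$ and $c\geq2l-d+1$. Then any finitely many elements of $\pi_l(V,W)$ are represented by the cores of disjoint handles in $V$, attached to a collar of $W$.
\item[(c)] Let $Y\supset T^2$ be a finite complex with $\pi_1Y=\pi_1T^2$. Suppose $k\geq2$ and $H_i(Y)_u=0$ for $i<k$. Then $\pi_i(Y)_u\to H_i(Y)_u$ is onto for $i=k,k+1$. If $Y'\supset T^2$ is a subcomplex such that $(Y,Y')$ is $2$-connected and $H_i(Y,Y')_u=0$ for $i\leq k$, then $\pi_{k+1}(Y,Y')_u\simeq H_{k+1}(Y,Y')_u$.
\item[(d)] Let $U$ be a cobordism between the exteriors of $\Zed$-knots $K$ and $K'$. Let $Z\subset U$ be a thickening of a homology circle, with $\pi_1Z\to\pi_1U$ and $\tilde H_*(Z)\to H_*(U,C_K)$ isomorphisms. Then $K'=K\#L$ for a knot $L$ with $S_L=\partial Z$.
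\end{itemize}
\end{lem}

\begin{proof}
In (b), Hudson's theorem embeds one disc, and one continues in the complement of the handle. If $V=U\cup_{W_1}V_1$, where $U$ is a collar with $l$-handles, then $(V_1,W_1)$ is still $c$-connected. By homotopy excision,
\begin{equation}\label{excision}
\pi_i(V_1,W_1)\to\pi_i(V,U)\ \text{ is onto for } i\leq c+d-l-1 .
\end{equation}
Hudson works in the PL category. Co-dimension zero submanifolds can be smoothed by the product theorem of smoothing theory, and only their homotopy types will matter.

For (c), pass to universal covers and collapse the cover of $T^2$, so that $s$ acts by based maps. The $\Zed[s^{\pm1}]$-modules on which $u$ is nilpotent form a Serre class $\mathcal N$. It is closed under $\otimes$ and $\mathrm{Tor}$ over $\Zed$, and under taking the homology groups of Eilenberg--MacLane spaces \cite[Chapter II]{HMR}. A finitely generated $R$-module lies in $\mathcal N$ exactly when its localization vanishes. So the first assertion is Serre's Hurewicz theorem modulo $\mathcal N$.

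For the second, induction on $k$ gives $\pi_i(Y,Y')\in\mathcal N$ for $i\leq k$. Take the Moore--Postnikov factorization $Y'\to P\to Y$ with $(P,Y')$ $k$-connected and $\pi_i(Y,P)=0$ for $i>k$. Then $\pi_{k+1}(Y,Y')\simeq H_{k+1}(P,Y')$. The fibre $F$ of $P\to Y$ is simply connected with homology in $\mathcal N$. For $l\leq k+2$, the group $H_l(Y,P)$ is built from the groups $H_i(\tilde Y;\tilde H_jF)$ with $i+j+1=l$ and $j\geq2$. Here $i<k$, so $H_l(Y,P)\in\mathcal N$. The sequence of the triple finishes the proof.

For (d), join $Z$ to a collar of $C_K$ by a tube $S^1\times D^{n+1}\times I$, which starts at a standardly framed meridian. The union includes into $U$ by a homotopy equivalence. Its complement is an $h$-cobordism from $C_{K\#L}$ to $C_{K'}$.
\end{proof}

A finitely generated module over $\lar$ or $R$ is \emph{admissible} if it has projective dimension at most one and is killed by some $p\in\lar$ with $p(1)=1$. Equivalently, it has a square presentation matrix whose determinant lies in $\lar$ and is $\pm1$ at $t=1$. If $A$ is admissible over $R$, then $\hat A=A/uA$ is admissible over $\lar$. If $B$ is admissible over $\lar$, then so is $B^*=\overline{\Ext^1(B,\lar)}$, and $B^{**}=B$. We write $\Delta_B$ for the order of $B$.

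For $k\geq2$ the \emph{Moore complex} $M(A,k)$ is obtained from $T^2\vee\bigvee S^k$ by attaching $(k+1)$-cells according to a square presentation matrix of $A$. Over $\lar$ one uses $S^1$ in place of $T^2$. Its reduced homology is $A$, in degree $k$. Any homomorphism $A\to\pi_kY$ is induced by a map $M(A,k)\to Y$.

Write $Y^\bullet$ for the universal cover of $Y$ with the cover of $T^2$ (or $S^1$) collapsed to a point. Up to homotopy, equivariant based maps $Y_1^\bullet\to Y_2^\bullet$ come from maps $Y_1\to Y_2$. Filling replaces $Y^\bullet$ by $Y^\bullet/\langle s\rangle$. The space $M(A,k)^\bullet$ is equivariantly a suspension, because its attaching maps desuspend.

Let $B$ be admissible over $\lar$ and $2\leq j\leq n-1$. A $\Zed$-knot $L$ is \emph{elementary of type $(B,j)$} if there is a splitting
$$S^1\times S^{n+2}=V_+\cup_{S_L}V_-$$
in which all inclusions are isomorphisms on $\pi_1$, and $\tilde H_*(V_+)=B$ is concentrated in degree $j$. The two pieces are null-concordances whose union along $C_L$ is a homotopy circle. So $\tilde H_*(C_L)=\tilde H_*(V_+)\oplus\tilde H_*(V_-)$, and $H_*(V_-,C_L)=B$ in degree $j+1$. By duality $\tilde H_*(V_-)=B^*$ in degree $n+1-j$.

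\begin{lem}\label{elem}
There is exactly one elementary knot $E_j(B)$ of each type $(B,j)$, and $E_j(B)=E_{n+1-j}(B^*)$. For $2\leq j\leq n-2$ the knot $E_j(B)\#E_{j+1}(B)$ is Artin-spun.
\end{lem}

\begin{proof}
Exchanging $V_+$ and $V_-$ gives the symmetry, so assume $j\leq(n+1)/2$. For existence, thicken $M(B,j)$ in $S^1\times S^{n+2}$.

If $j\leq n/2$, then $V_+\simeq M(B,j)$ is parallelizable and is built on $S^1\times D^{n+1}$ from handles of index $j$ and $j+1$, where $2(j+1)<n+3$. By immersion theory and general position, a homotopy equivalence between two such manifolds is homotopic rel $S^1\times D^{n+1}$ to an embedding. Its complement is an $h$-cobordism between the knot exteriors.

If $j=(n+1)/2$, the knot is simple and odd-dimensional. The kernels of $H_j(C_L)\to H_j(V_\pm)$ are complementary and self-annihilating, so the Blanchfield form is the hyperbolic form on $B$. This form determines the knot \cite{LevS,Tro}.

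For the last assertion we may assume $j\leq n/2$, by the symmetry. Thicken $M(B,j)$ in $S^1\times S^{n+1}$ to get an elementary $(n-1)$-knot $L'$ with null-concordances $V'_\pm$. Set
$$V_\pm=(V'_\pm\times S^1)\cup(S^1\times D^n\times D^2).$$
These split $S^1\times S^{n+2}$ along $S_L$, where $L$ is the Artin spin of $L'$. Since $M^\bullet=M(B,j)^\bullet$ is a suspension, $V_+^\bullet\simeq M^\bullet\wedge S^1_+\simeq M^\bullet\vee\Sigma M^\bullet$.

The second summand gives a $(j-1)$-connected map $M(B,j+1)\to V_+$. It has a thickening $Z_2$, as $j\leq n-3$. Next, $\tilde C_{L'}$ is $(j-1)$-connected and $H_j(C_{L'})\to H_j(V'_+)$ is split onto. So there is a map $M(B,j)\to\partial V_+$ inducing an isomorphism onto $H_j(V_+)$. Thicken it inside a collar of $\partial V_+$ which misses $Z_2$, to get $Z_1$. Removing $Z_1$ and a tube from $V_+$ leaves a cobordism from the exterior of $E_j(B)$ to $C_L$. Lemma \ref{tools}(d), applied to $Z_2$, gives $L=E_j(B)\#E_{j+1}(B)$.
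\end{proof}

Let $A$ be admissible over $R$ and $2\leq k\leq m$. Note that $m\leq n-3$. A \emph{Moore cobordism of type $(A,k)$} on an axial exterior $W$ is a cobordism $U$ with $H_*(U,W)=A$, concentrated in degree $k+1$. By duality its other end is also an axial exterior. The next lemma controls the knot type.

\begin{lem}\label{times}
A Moore cobordism $U$ of type $(A,k)$ on $W$ contains a Moore cobordism $U'$ of the same type, from $W$ to $W'$, such that $H_{k+1}(U',W)\to H_{k+1}(U,W)$ is multiplication by $u$ and
$$K(W')=K(W)\#E_{k+1}(\hat A).$$
\end{lem}

\begin{proof}
We first confine $U$ to a highly connected part of $W$. By handle trading, $U$ is a collar with $r$ handles of index $k+1$ and $r$ handles of index $k+2$, whose incidence matrix presents $A$. Let $x_i\subset W$ be the attaching $k$-spheres. Arrange that the attaching $(k+1)$-spheres cross the $(k+1)$-handles in parallel copies of the cores. What is left of each is a punctured sphere in $W$, which we extend radially to the $x_i$. It is attached to $\bigcup x_i$ as some $1$-cells and one $(k+1)$-cell.

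Join this complex by arcs to $T^2\subset\partial W$. Each new loop is homotopic in $W$ to a loop in $T^2$. Add one $2$-disc for each new free generator, realizing such a homotopy. By general position the discs are embedded and meet nothing else. A regular neighbourhood $Q$ of the result meets $\partial W$ in $T^2\times D_+$, contains the attaching regions in $W$, and is homotopy equivalent to $M(A,k)$.

Let $P\subset U$ be the union of $Q\times I$ and the handles. The boundary map $H_{k+1}(P,Q)\to H_k(Q)$ sends the cores to the $x_i$, and both modules have the same relations. So it is an isomorphism, and $P\simeq T^2$. The filling $\hat P$ is an orientable homotopy circle with a spine of co-dimension at least three. Hence $\hat P$ is diffeomorphic to $S^1\times D^{n+2}$.

Use the suspension coordinate of $Q^\bullet\simeq M(A,k)^\bullet$ to form the difference $s-\mathrm{id}$. This defines a map $\phi:Q\to Q$ inducing $u$ on $H_k$. It is $(k-1)$-connected, so by Lemma \ref{tools}(a) it has a thickening $Q'\subset\mathrm{int}\,Q$. Let $P_0$ be a copy of $P$ pushed into its own interior. Let $U'$ be the union of a thin collar of $W$, the copy $P_0$, and the part $Q'\times I$ of a collar of $\partial P$ which joins them. Since $H_*(U',W)=H_*(P_0,Q')\simeq\tilde H_{*-1}(Q')$, this is a Moore cobordism inducing multiplication by $u$.

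Put $P'=U'\cap P$. Then $(P')^\bullet$ is the mapping cone of $s-\mathrm{id}$. After filling, this map becomes $\mathrm{id}-\mathrm{id}$, which is null-homotopic. Therefore
$$(\hat P')^\bullet\simeq\hat Q^\bullet\vee\Sigma\hat Q^\bullet .$$
The second summand gives a $(k-1)$-connected map $M(\hat A,k+1)\to\hat P'$. Lemma \ref{tools}(a) requires connectivity $2k+2-n$, and $k\leq n-3$, so this map has a thickening $Z$. By construction $\tilde H_*(Z)\simeq H_*(\hat P',\hat Q)=H_*(\hat U',\hat W)$. Lemma \ref{tools}(d) gives $K(W')=K(W)\#L$ with $S_L=\partial Z$. Finally $Z\subset\hat P\subset S^1\times S^{n+2}$, so $L=E_{k+1}(\hat A)$.
\end{proof}

Let $V$ be a cobordism from an axial exterior $W$ to a $u$-acyclic manifold. Call it \emph{$k$-prepared} if $(V,W)$ is $2$-connected and $C_*(V,W)_u$ is chain equivalent to a finitely generated projective complex in degrees $k+1,\dots,m+2$. Duality gives
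\begin{equation}\label{dual}
H_i(V)_u\simeq\overline{H^{n+3-i}(V,W;R_u)}.
\end{equation}
So if $V$ is $k$-prepared then $H_i(V)_u=0$ for $i<m$. If $H_*(V,W)_u=0$, then $V$ and $W$ are $u$-acyclic, and $K(W)$ is deform-spun by Lemma \ref{fibre}.

\begin{lem}\label{step}
Let $V$ be $k$-prepared, with $2\leq k\leq m$. If $n$ is odd and $k=m$, assume also that $(V,W)$ is $3$-connected. Let $A$ be admissible and $f:A_u\to H_{k+1}(V,W)_u$ a homomorphism. Then $V$ contains a Moore cobordism of type $(A,k)$ from $W$ to some $W'$, inducing $u^Nf$ for some $N$, with $K(W')=K(W)\#E_{k+1}(\hat A)$.
\end{lem}

\begin{proof}
By Lemma \ref{tools}(c), and because $A$ is finitely presented, some $u^Nf$ comes from a homomorphism $A\to\pi_{k+1}(V,W)$. The pair $(V,W)$ is $c$-connected with $c=\max(2,2k+2-n)$. Use Lemma \ref{tools}(b) to represent the images of the generators of a square presentation of $A$ by $(k+1)$-handles. This gives $V=U_1\cup_{W_1}V_1$.

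Each relation is an element of $\pi_{k+1}(U_1,W)=R^r$ which dies in $\pi_{k+1}(V,W)$. So it is the boundary of an element of $\pi_{k+2}(V,U_1)$. By (\ref{excision}) that element comes from $\pi_{k+2}(V_1,W_1)$. Represent these elements by $(k+2)$-handles, again by Lemma \ref{tools}(b). The result is a Moore cobordism inducing $u^Nf$. Now apply Lemma \ref{times}.
\end{proof}

The cobordisms coming from Lemma \ref{null} kill $\pi_2$, so they need not give $3$-connected pairs. For $n$ odd we change the cobordism before the last step.

\begin{lem}\label{odd}
Let $n=2m-1$. Let $V$ be a stably parallelizable $m$-prepared cobordism on $W$, with $H_*(V,W)_u=A_u$ concentrated in degree $m+1$ and $A$ admissible. Then there is an $m$-prepared cobordism $V'$ on $W$ such that $H_*(V',W)_u\simeq H_*(V,W)_u$ and $(V',W)$ is $3$-connected.
\end{lem}

\begin{proof}
In this proof all homology is localized by inverting $u$. As in Lemma \ref{step}, write $V=U_1\cup_{W_1}V_1$, where $U_1$ has $r$ handles of index $m+1$ representing $u^N$ times the generators of $A$. Then $H_*(V_1,W_1)$ is free of rank $r$, in degree $m+2$. By (\ref{dual}), $H_*(V_1)$ is free of rank $r$, in degree $m$. So the homology of $W_1$ consists of free modules of rank $r$ in degrees $m$ and $m+1$, and
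\begin{equation}\label{res}
0\to H_{m+1}(W_1)\to H_{m+1}(U_1,W)\to A_u\to0
\end{equation}
is exact. By Lemma \ref{tools}(c) we can choose spherical bases $y_i$ of $H_m(W_1)$ and $e_i$ of $H_{m+1}(W_1)$. Their intersection matrix is invertible over $R_u$, as $\partial W_1$ is $u$-acyclic.

Attach $(m+1)$-handles to $W_1\times I$ along the $y_i$, giving a cobordism $U_2$ from $W_1$ to $W_2$. The map $H_*(U_2)\to H_*(U_2,W_2)$ is given by this intersection matrix, so $W_2$ is $u$-acyclic.

Represent the $e_i$ by framed immersed spheres in the $(2m+2)$-manifold $W_1\times I$. Their intersection numbers vanish, since the classes can be pushed into different levels. So each self-intersection number $\mu(e_i)$ is zero, except that for $m+1$ odd it may be the class of $1$ in $R/\{x+\bar x\}$. In that group $u\bar u=(1-s)+(1-s^{-1})$ is zero. Thus, after replacing $e_i$ by $ue_i$, the spheres can be disjointly embedded with trivial normal bundles \cite[\S5]{WaBook}. Let $U_2'$ be the result of surgery on them in the interior of $U_2$.

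Up to homotopy, the trace $Y$ of this surgery is $W_1$ with cells attached along the $y_i$ and the $e_i$. So $Y$ is $u$-acyclic. It is also $U_2'$ with $r$ cells of dimension $m+1$ attached. Hence $H_*(U_2')$ is free of rank $r$, in degree $m$. By duality $H_*(U_2',W_1)$ is concentrated in degree $m+2$, and it maps isomorphically to $H_{m+1}(W_1)$.

Put $V'=U_1\cup U_2'$. By (\ref{res}), $H_*(V',W)=A_u$ in degree $m+1$, so $C_*(V',W)_u$ is equivalent to a free complex in degrees $m+1$ and $m+2$. Both $W_1\to Y$ and $U_2'\to Y$ are $m$-connected. So $(V',W)$ is $(m-1)$-connected, and $m\geq4$.
\end{proof}

\begin{prop}\label{sum}
If $K$ is a slice $\Zed$-knot, then $K\#E$ is deform-spun for some connect sum $E$ of elementary knots.
\end{prop}

\begin{proof}
Let $V_0$ be given by Lemma \ref{null}. By duality, $V=V_0[s]$ is a $2$-prepared cobordism on $W=C_K[s]$. Moreover $H_*(V,W)$ is killed by some $p\in\lar$ with $p(1)=1$, since $t-1$ acts invertibly on the finitely generated module $H_*(V_0,C_K)$.

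Suppose $V$ is $k$-prepared with $k<m$, and $H_*(V,W)$ is killed by such a $p$. Apply Lemma \ref{step} to a surjection $(R/p)^r_u\to H_{k+1}(V,W)_u$, and remove the Moore cobordism $U$ from $V$. The new relative chain complex is the mapping cone of $C_*(U,W)\to C_*(V,W)$. So the new cobordism is $(k+1)$-prepared, and its relative homology is killed by $p^2$. The knot $K(W)$ has changed by an elementary summand.

We may therefore assume $V$ is $m$-prepared. Since its relative homology is torsion, $H_*(V,W)_u$ is a single module $H$ in degree $m+1$, of projective dimension at most one over $R_u$ and killed by $p$. Choose a finitely generated $R$-submodule $A_0\subset H$ with $(A_0)_u=H$, and put
$$A=\Ext^1_R(\Ext^1_R(A_0,R),R)=\Hom_R(\Hom_R(A_0,R/p),R/p).$$
The first expression shows that $A_u\simeq H$. The second shows that $A$ is the kernel of a map between finitely generated free $R/p$-modules. Since $R$ has global dimension $3$, it follows that $A$ has projective dimension at most one. So $A$ is admissible.

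If $n$ is odd, replace $V$ by the cobordism of Lemma \ref{odd}. Apply Lemma \ref{step} to the isomorphism $A_u\simeq H$ and remove the Moore cobordism. This adds one more elementary summand. Now $H_*(V,W)_u=0$, so $K(W)$ is deform-spun.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Clearly (1) implies (2). To see that (2) implies (3), it suffices to show that deform-spun knots satisfy (3). Their torsion is trivial by (\ref{bm}), and for $n$ even they are slice \cite{Ker}. Let $n=2m-1$, and let $I\subset H_m(\tilde C_K;\Rat)$ be the submodule carried by a page. It has half the total dimension, because $\Delta_m\doteq q_m\bar q_m$. A cycle in the cover of a page has a multiple, by a non-zero polynomial, which bounds there. Any other class of $I$ can be represented in a different page. So the rational Blanchfield form vanishes on $I$. Thus $K$ is algebraically slice \cite{KeCob}, and hence slice \cite{LevC}.

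Now assume (3), and take $E$ from Proposition \ref{sum}. Then $\tau(E)\doteq1$. Let $\mathcal D$ be the monoid of deform-spun $\Zed$-knots $D$ such that $D\#D'$ is Artin-spun for some deform-spun $\Zed$-knot $D'$. Consider connect sums of elementary knots modulo $\mathcal D$. By Lemma \ref{elem} they form a group $\mathcal E$, in which $[E_j(B)]=(-1)^j[E_2(B)]$.

It suffices to show $[E]=0$. For then $E\#D_1=D_2$ with $D_1,D_2\in\mathcal D$. The knot $L=D_2\#D_2'$ is Artin-spun, and $K\#L=(K\#E)\#D_1\#D_2'$ is deform-spun.

Let $0\to B'\to B\to B''\to0$ be an exact sequence of admissible $\lar$-modules, and let $j\in\{2,3\}$. The knot $E_j(B)$ has a null-concordance $V_-$ with relative homology $B$ in degree $j+1$. Apply Lemma \ref{step} to $V_-[s]$ twice with $k=j$, first with $B'\otimes R$ and then with $B''\otimes R$. This kills the localized relative homology, so
$$E_j(B)\#E_{j+1}(B')\#E_{j+1}(B'')$$
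is deform-spun. The sum of these knots for $j=2$ and $j=3$ is Artin-spun, so both lie in $\mathcal D$. Hence $[E_2(B)]=[E_2(B')]+[E_2(B'')]$.

Let $\lar_0$ be obtained from $\lar$ by inverting all $p$ with $p(1)=\pm1$. By this additivity, $a\mapsto[E_2(\coker a)]$ extends to a homomorphism $GL(\lar_0)\to\mathcal E$. The element $t-1$ lies in the Jacobson radical of $\lar_0$, with quotient $\Zed$. So $SL(\lar_0)$ is generated by elementary matrices, and the homomorphism factors through the determinant. That is, there is a homomorphism $\chi:\lar_0^\times/\{\pm t^i\}\to\mathcal E$ with
$$[E_j(B)]=\chi(f),\qquad \tau(E_j(B))\doteq f\bar f^{\,(-1)^{n+1}},\qquad\text{where } f=\Delta_B^{(-1)^j}.$$
Therefore $[E]=\chi(f)$ for some $f$ with $f\bar f^{\,(-1)^{n+1}}\doteq1$. Write $f=p/p'$ in lowest terms.

If $n$ is odd then $p'\doteq\bar p$. The equality $E_2(\lar/p)=E_{n-1}(\lar/\bar p)$ gives $\chi(p)=\chi(\bar p)$, so $[E]=0$.

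If $n$ is even then $p$ and $p'$ are symmetric. The simple knot $D=E_m(\lar/p)=E_{m+1}(\lar/p)$ is deform-spun by Theorem \ref{simple}, and $D\#D$ is Artin-spun by Lemma \ref{elem}. So $D\in\mathcal D$ and $\chi(p)=0$. Likewise $\chi(p')=0$, and again $[E]=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{group}]
The sum of $K$ and its reversed mirror image is slice, so $K$ has an inverse in $\mathcal G_n$ by Proposition \ref{sum}. By Theorem \ref{stable}, the concordance class and the torsion together define an injective homomorphism on $\mathcal G_n$. Every concordance class contains a $\Zed$-knot \cite{LevC}. By Proposition \ref{sum} the kernel of $\mathcal G_n\to\mathcal C_n$ is generated by the elementary knots, whose torsions were computed above.
\end{proof}

\section{Comments and questions}

Budney and Mozgova expected further obstructions to deform-spinning. As a test case they proposed the sum of two unrelated $2$-knots with Alexander polynomials $2-t$ and $2t-1$. By Theorem \ref{simple}, the corresponding sum of simple $2m$-knots is always deform-spun when $m\geq3$. Beyond simple knots their expectation is correct, even for $\Zed$-knots.

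\begin{prop}\label{example}
For $n\geq14$ there are two slice $\Zed$-knots with isomorphic integral Alexander modules, one of which is Artin-spun while the other is not deform-spun.
\end{prop}

\begin{proof}
Let $B_l=\lar/\Phi_l$, where $\Phi_l$ is the cyclotomic polynomial. Let $F_l$ be a wedge of $3$-spheres with a self-equivalence that makes $H_3(F_l)$ the module $B_l$. The mapping torus $Y$ of $F_6\times F_{35}$ has $H_3(Y)=B=B_6\oplus B_{35}$ and $H_6(Y)=B'=B_{210}$. Both are admissible, so $Y$ is a homology circle. A thickening of $Y$ in $S^1\times S^{n+2}$ has boundary $S_L$ for a slice $\Zed$-knot $L$. The knots
$$K_0=E_2(B)\#E_3(B)\#E_6(B')\#E_7(B'),\qquad K_1=E_2(B)\#L\#E_7(B')$$
have the same Alexander modules, and $K_0$ is Artin-spun by Lemma \ref{elem}. The rational cup product $H^3\times H^3\to H^6$ is non-zero on $\tilde Y$, and hence on $\tilde C_{K_1}$.

Suppose $K_1$ were deform-spun. As $\Delta_1\doteq1$ and $\Delta_2\doteq\Delta_3$, equation (\ref{bm}) gives $q_3\doteq1$. So every class in $H^3(\tilde C_{K_1};\Rat)$ vanishes on the cover of a page, and is pulled back from the quotient of $\tilde C_{K_1}$ by that cover. This quotient has the homotopy type of a suspension. So the cup product vanishes, a contradiction.
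\end{proof}

Thus an exact criterion for all $\Zed$-knots must use more of the homotopy type of the exterior than its homology. We do not have such a criterion.

\begin{question}
Is a slice $\Zed$-knot of large dimension deform-spun whenever its exterior has the homotopy type of a deform-spun knot exterior?
\end{question}

We also make no claim about knots with other groups. Our proofs use a highly connected null-concordance and commutative algebra over $R$, and in general neither is available. Finally, the bound $n\geq6$ comes from the embedding theorems and may not be sharp.

\begin{question}
Do Theorems \ref{stable} and \ref{simple} hold for all $n\geq3$?
\end{question}

\end{document}
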